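# Blind Super-Resolution with a Shared Point Spread Function: Additive Sample Complexity and a Computational Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blind super-resolution asks for $r$ point sources and an unknown point spread function (PSF), lying in a known random $s$-dimensional subspace, from $n$ Fourier samples. When the sources share one PSF there are only $O(s+r)$ unknowns, yet existing guarantees for efficient methods need at least order $sr$ samples. We remove this product. For Gaussian subspaces and sources with a flat spectrum, an alternating method based on local Hankel lifts achieves exact recovery from $(s+r)\,\mathrm{polylog}\,n$ samples. It needs no separation between the sources, and it converges linearly at a rate free of any condition number. For every isotropic incoherent ensemble, $(s+r+(sr)^{2/3})\,\mathrm{polylog}\,n$ samples suffice if the spectrum of the PSF has no large peaks or deep nulls. Finally, we prove that the exponent $2/3$ is sharp for low-degree polynomial tests when the rows of the subspace are drawn from a DFT matrix.

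## I. Introduction

Microscopes, radars and communication receivers record a few point sources through a response that is often unknown. Blind super-resolution is the task of estimating the sources and the response together. In the model introduced by Chi [2], one observes $n$ consecutive Fourier coefficients of $r$ off-grid spikes blurred by a single PSF. That PSF belongs to a known random subspace of dimension $s$.

The standard approach lifts the unknowns to an $s\times n$ matrix. Chi proved recovery from about $s^2r^2$ samples, and the convex vectorized Hankel lift (VHL) of [4] lowered this to about $sr$. The gradient methods of Mao and Chen [5] and of Li, Cui and Zhang [1] are faster, with guarantees at about $s^2r^2$ samples.

### A. Motivation and Contributions

The product $sr$ is unavoidable if each source has its own PSF. In the original problem of [2], and in the delay-Doppler application of [1], the PSF is shared and there are only $O(s+r)$ unknowns. The methods above do not exploit this. We ask whether an efficient method can reach the number of unknowns.

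**Table I.** Sample complexity for a shared PSF, without logarithms and coherence parameters. Here $\kappa$ is the condition number of the lifted matrix.

| Method | Samples | Sources | Ensemble |
|---|---|---|---|
| AtomicLift [2] | $s^2r^2$ | separated | general |
| VHL [4] | $sr$ | incoherent lift | general |
| ScalGD-VHL [1] | $s^2r^2\kappa^2$ | incoherent lift | general |
| Theorem 2 | $s+r$ | flat spectrum | Gaussian type |
| Theorem 3 | $s+r+(sr)^{2/3}$ | flat spectrum | general |

We make three contributions.

1) We give an algorithm that converges linearly from a rough guess of the PSF, with additive sample complexity, for every isotropic incoherent ensemble. It is stable under noise and needs no separation.

2) We compute such a guess from about $s+r$ samples for Gaussian-type ensembles, which is optimal up to logarithms. For general ensembles we compute it from about $s+r+(sr)^{2/3}$ samples.

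3) We prove a matching low-degree lower bound at $(sr)^{2/3}$ for a standard ensemble, when $s\le r$.

To our knowledge, no polynomial-time method was previously proved to work below the product $sr$ in this model.

### B. Related work

**Blind deconvolution.** Additive bounds are known when both signals lie in known subspaces [6], [7]. Here that would mean knowing the source locations. With unknown locations, the convex guarantees in [3], [4], [8] involve a product. Lee et al. [9] obtain an additive bound for signals that are sparse in Gaussian dictionaries. They assume a few dominant coefficients and use an exact projection onto a nonconvex set. Our flatness assumption is of the kind used in [6], [9].

**Hankel methods.** Our source update is a blockwise form of Hankel hard thresholding [10]. Wu et al. [11] analyze such iterations without separation, for known Gaussian measurements, through the image of low-rank matrices under the adjoint Hankel map. We control the same type of set by a convolution inequality, used for adaptive filtering in [12], and the chaining method of Rudelson and Vershynin [13].

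**Spectral methods and barriers.** Our first initialization is the one from phase retrieval [14]. The second is inspired by fourth-order methods for finding a planted sparse vector in a random subspace [15], [16]. Mao and Wein [16] proved the low-degree threshold for that problem, which has the same scaling as ours. Their Gaussian model does not cover the present one.

**Notations.** We write $[n]=\{0,\dots,n-1\}$, with $n\ge2$. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, and $\langle u,v\rangle=u^Hv$. Products, moduli and scalar functions of vectors in $\mathbb C^n$ are entrywise. We put
$$\hat u_\omega=\frac1n\sum_{j\in[n]} u_je^{-2\pi\imath j\omega/n},\qquad \|u\|_W=\sum_{\omega\in[n]}|\hat u_\omega|.$$
The map $\mathcal T_r$ returns a best rank-$r$ approximation, and $\mathrm{dist}(h',h)=\min_{|\alpha|=1}\|h'-\alpha h\|$. The letters $c,C$ denote universal positive constants that may change from line to line.

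## II. Problem formulation and Algorithms

### A. Problem formulation

Let $B\in\mathbb C^{n\times s}$ be known, with rows $b_j^H$. We observe
$$y=g\cdot x+e,\qquad g=Bh,\qquad x_j=\sum_{l=1}^r d_le^{-2\pi\imath\tau_lj},\quad j\in[n],\tag{1}$$
where $\|h\|=1$, $d_l\in\mathbb C$, $\tau_l\in[0,1)$, and $e$ is noise. The pair $(h,x)$ is fixed independently of $B$.

Let $J=\{j:n/3\le j\le 2n/3\}$. We seek $h$ and the restriction $x_J$, up to the unavoidable phase. When $|J|\ge 2r$, the vector $x_J$ determines all locations and amplitudes by Prony's method.

The algorithms are given $r$ and the bounds $A,\mu,\mu_0,\nu$ of Section III-A. In particular, $\|x\|_\infty\le A$ and $\|g\|_\infty\le\nu$.

### B. Algorithms

Set $L=4\lceil 22\log_2n\rceil$ and $m=\lfloor n/(L+2)\rfloor$. For $0\le i\le L$, define a block, its Hankel lift and its weight:
$$I_i=\{im,\dots,im+2m-2\},\qquad \mathcal H_iz=(z_{im+a+b})_{a,b\in[m]},\qquad w_i=\min\{1,2^{\min(i,L-i)-L/4}\}.$$
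Each $\mathcal H_ix$ has rank at most $r$. Let $\langle\cdot,\cdot\rangle_i$ and $\|\cdot\|_i$ be the inner product and norm restricted to $I_i$, and put $\|z\|_w^2=\sum_{0<i<L}w_i^2\|z\|_i^2$.

Let $\Pi$ project each entry onto the disc of radius $2A$, and let $\mathrm{inv}(z)=\bar z/\max(|z|^2,n^{-20})$. Put $\varepsilon_0=c_0/\nu^2$, where $c_0$ is a small universal constant. A unit vector $h^{\rm in}$ defines the convex set
$$\mathcal C=\{h':\ \|h'-h^{\rm in}\|\le\varepsilon_0,\ \ \mathrm{Im}\langle h^{\rm in},h'\rangle=0,\ \ \|Bh'\|_\infty\le\nu\}.$$

**Algorithm 1 (Alternating updates via local Hankel lifts).** Given $h^{\rm in}$, start from $M_i^0=0$. For $t=0,1,\dots$:

1. Set $x^t=\Pi\big(\frac1m\sum_{i=0}^L\mathcal H_i^*M_i^t\big)$.
2. Choose $\tilde h^t\in\arg\min_{h'\in\mathcal C}\|y-x^t\cdot Bh'\|_w$. Set $h^t=\tilde h^t/\|\tilde h^t\|$ and $g^t=Bh^t$.
3. For $0<i<L$, set $M_i^{t+1}=\mathcal T_r\mathcal H_i\big(x^t+\overline{g^t}\cdot(y-g^t\cdot x^t)\big)$.
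4. For $i\in\{0,L\}$, set $M_i^{t+1}=\mathcal T_r\mathcal H_i\Pi\big(y\cdot\mathrm{inv}(g^t)\big)$.

An iteration consists of one convex least-squares problem and $O(\log n)$ truncated SVDs. We use two initializations.

**Algorithm 2 (Magnitude initialization).** Return a leading unit eigenvector of $Y=\sum_{j\in J}|y_j|^2b_jb_j^H$.

**Algorithm 3 (Fourth-order initialization).** Put $\Lambda=\mu\mu_0\nu\log n$ and $\theta=\Lambda^5A^2\sqrt s/n$. With $m'=\lceil n/2\rceil$, let $\phi_j=(1-|j-m'+1|/m')_+$.

1. Assign each $j\in[n]$ independently and uniformly to one of four groups $G_1,\dots,G_4$.
2. For $\omega\in[n]$, compute $z_\omega^{(i)}=\frac4n\sum_{j\in G_i}\phi_jy_jb_je^{-2\pi\imath j\omega/n}$.
3. Let $a_\omega$ be the projection of $\mathrm{Re}\langle z^{(1)}_\omega,z^{(2)}_\omega\rangle/\theta$ onto $[-1,1]$.
4. Return a leading left singular vector of $S=\sum_\omega a_\omega z^{(3)}_\omega(z^{(4)}_\omega)^H$.

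## III. Theoretical guarantees

### A. Preliminaries

**Assumption 1.** The $b_j$ are independent copies of a vector $b$ with $\|\mathbb Ebb^H-I\|\le1/n$. Almost surely, $\|b\|^2\le\mu_0s$ and $|b^Hh|\le\nu$, where $\mu_0,\nu\ge1$.

The first two conditions are implied by the isotropy and incoherence assumed in [1]–[5]. The slack $1/n$ allows truncation. Suppose that $b$ is isotropic, $\mathbb E\|b\|^8\le n^5$, and the two bounds fail with probability at most $n^{-10}$. By Cauchy–Schwarz, conditioning on them changes $\mathbb Ebb^H$ and the matrix $\Sigma$ below by $O(n^{-2})$.

Thus sub-Gaussian rows are covered with $\mu_0,\nu^2=O(\log n)$ for every $h$. Any bounded isotropic ensemble is covered with $\nu^2=O(\mu_0\log n)$ for most $h$ on the sphere.

**Assumption 2.** We have $x\ne0$, $\|x\|_\infty\le A$ and $nA^2\le\mu\|x_J\|^2$.

For independent uniform locations and arbitrary amplitudes, $\mu=O(\log n)$ with high probability once the sample $j=0$ is discarded. Indeed, Hoeffding's inequality bounds $\|x\|_\infty$, while $\|x_J\|^2/(|J|\sum_l|d_l|^2)$ has mean one and variance at most $1/|J|$.

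For locations separated by $6/n$, we have $\|x_J\|^2\ge cn\sum_l|d_l|^2$ [18]. Then $\mu=O(r)$ always, and $\mu=O(\log n)$ for random phases.

**Assumption 3** (used only in Theorem 2). The matrix $\Sigma=\mathbb E|b^Hh|^2bb^H$ satisfies $\|\Sigma-aI-\beta hh^H\|\le\varepsilon_0/20$ for some $a\in[0,2]$ and $\beta\in[\frac12,2]$.

Complex Gaussian rows give $\Sigma=I+hh^H$ for every $h$. Independent uniform phases give $\Sigma=I+hh^H-\mathrm{diag}(|h|^2)$, which suffices when $\|h\|_\infty^2\le c/\log n$.

### B. Challenges and main results

Three difficulties arise when $n\ll sr$. First, in the usual lifted spectral estimate, a source has relative energy $1/r$ while the noise at its location has energy $s/n$. Second, the errors in $g$ and $x$ can concentrate on the same samples, so their product need not be small. Third, without separation the error can concentrate at the ends of the data, where Hankel truncation does not reduce it.

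Algorithms 2 and 3 address the first difficulty by pooling all sources. Clipping addresses the second. For the third, we use plain division in the end blocks and show that its influence decays geometrically toward the center.

**Theorem 1 (Linear convergence).** *Suppose that Assumptions 1 and 2 hold and that, for a large universal constant $C_1$,*
$$n\ge C_1\nu^6(\mu\mu_0s+r)\log^5n.\tag{2}$$
*With probability at least $1-n^{-3}$, the following holds for every $e$ and every unit $h^{\rm in}$ with $\mathrm{dist}(h^{\rm in},h)\le\varepsilon_0$. For some $|\alpha|=1$ and all $t$, Algorithm 1 satisfies*
$$\|x_J\|\,\|h^t-\alpha h\|+\|(x^t-\bar\alpha x)_J\|\le C\nu2^{-t}\|x\|+C\nu^2\|e\|+\chi n^{-20}\|x\|,\tag{3}$$
*where $\chi=0$ if $\min_j|g_j|\ge n^{-10}$, and $\chi=1$ otherwise.*

**Theorem 2 (Additive sample complexity).** *Suppose that Assumptions 1–3 and (2) hold, and that $\|e\|_\infty\le c\nu^{-3}\|x_J\|/\sqrt n$. With probability at least $1-n^{-2}$, Algorithm 1 initialized by Algorithm 2 satisfies (3).*

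*In particular, let $B$ be standard complex Gaussian, let $e=0$, and let Assumption 2 hold. For every $h$, the condition*
$$n\ge C(\mu s+r)\log^9n$$
*guarantees linear convergence to the exact solution with probability at least $1-2n^{-2}$.*

**Theorem 3 (General ensembles).** *Suppose that Assumptions 1 and 2 hold, $e=0$, and*
$$n\ge C_2(\mu\mu_0\nu\log n)^{14}\big(s+r+(sr)^{2/3}\big)\tag{4}$$
*for a large universal constant $C_2$. With probability at least $1-n^{-2}$, Algorithm 1 initialized by Algorithm 3 satisfies (3).*

For the lower bound, draw each $b_j$ uniformly from the $s$ rows of the $s\times s$ DFT matrix with unimodular entries. Choose $h$ so that the $s$ possible values of $b^Hh$ are independent and uniform on the unit circle. Then $\|h\|=\mu_0=\nu=1$ and $\chi=0$. Take independent uniform locations and amplitudes $d_l=r^{-1/2}e^{\imath\varphi_l}$ with independent uniform phases, so that $\mu=O(\log n)$ with high probability.

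Let $\mathbb P$ be the resulting law of $(B,y)$ with $e=0$. Under $\mathbb Q$, let $B$ have the same law and let $y\sim\mathcal{CN}(0,I)$ be independent of it.

**Theorem 4 (Low-degree barrier).** *Let $s\le r\le n$ and $\lambda=n^{3/2}/(sr)$, and let $D\ge1$ satisfy $256D^{24}\lambda\le1$. Let $f(B,y)$ be any polynomial of degree at most $D$ in $(y,\bar y)$, with coefficients depending arbitrarily on $B$. Then*
$$|\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f|^2\le32D^{24}\lambda\,\mathrm{Var}_{\mathbb Q}f.$$

**Remark 1 (Sample complexity).** The order $\mu s+r$ is necessary. If $n\le r$, any $r$ distinct locations can produce any $x$. Next, for $p\le r$, the comb $x_j=\mathbb 1\{p\mid j\}$ has $p$ sources, and $\mu\le4p$ when $n\ge12p$. If $n\le p(s-1)$, it samples fewer than $s$ linear forms of $h$. These do not determine $h$, even when $x$ is known.

**Remark 2 (Iteration complexity).** When $e=0$ and $\chi=0$, relative accuracy $\varepsilon$ takes $O(\log(\mu\nu/\varepsilon))$ iterations. Step 2 may be solved inexactly, since an additive error in its objective enters the proof in the same way as $\|e\|$. The total time is polynomial in $n$ and $\log(1/\varepsilon)$.

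## IV. Discussion

### A. Comparisons between ensembles

Theorem 1 places all the remaining difficulty in the initialization. For Gaussian rows, the magnitudes $|y_j|$ reveal $h$ approximately. In the model of Theorem 4 we have $|y|=|x|$, so they reveal nothing about $h$.

For $n>s+2r$, exact recovery would distinguish $\mathbb P$ from $\mathbb Q$, because a Gaussian vector almost surely has no noiseless representation (1). Yet when $n\le(sr)^{2/3-\epsilon}$, Theorem 4 shows that no polynomial of degree $n^{c\epsilon}$ separates the two laws. For $s=r$, the earlier order $r^2$ therefore becomes $r$ for Gaussian rows and $r^{4/3}$ in general, and the latter meets the low-degree barrier.

Theorem 4 is unconditional for polynomial tests. Such bounds are standard evidence of computational hardness [17], but they do not exclude every efficient algorithm.

### B. Extension to other problems

The recovery proofs use the exponential form of $x$ only through the rank of its Hankel matrices. Subject to Assumption 2, they also cover damped exponentials and an overestimated $r$.

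The stability bound (3) concerns $h$ and $x_J$. Locating nearly coincident sources from noisy samples remains ill-conditioned, as it is with a known PSF. We have not optimized constants or logarithms, and we report no simulations.

## V. Conclusions

A shared PSF changes the sample complexity of efficient blind super-resolution from a product to a sum for Gaussian-type subspaces, with no separation between the sources. For general ensembles the only further cost is $(sr)^{2/3}$, and low-degree tests cannot avoid it when $s\le r$.

## Appendix A. Proof of Theorem 1

Scale so that $\|x_J\|^2=n$, which gives $A^2\le\mu$. Put
$$\delta=\sqrt{(\mu\mu_0s+r)/m}\,\log^2n,\qquad \rho=\varepsilon_0+\nu\delta,\qquad X_i^2=\|x\|_i^2+m,\qquad N=\|x\|_w.$$
Since $m\ge cn/\log n$, taking $c_0$ small and $C_1$ large makes $\nu^2\rho$ smaller than any prescribed constant. Also $\rho\ge1/n$.

The blocks of weight one cover $J$, and each index lies in at most two blocks. Hence
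$$\|z_J\|\le\|z\|_w\le\sqrt2\|z\|,\qquad N^2\ge n,\qquad \sum_{0<i<L}w_i^2X_i^2\le2N^2.\tag{5}$$

### A. Linear convergence mechanism

Define the deterministic sets
$$\mathcal V=\{v:\|v\|\le1,\ \|v\|_W\le\sqrt{2r/m}\},\qquad \mathcal U=\Big\{\frac{\Pi(x+\lambda v)-x}{\lambda}:v\in\mathcal V,\ \lambda\in2^{\mathbb Z}\Big\}.$$
The set $\mathcal V$ is absolutely convex. No clipping occurs for $\lambda\le A$, so $\mathcal V\subset\mathcal U$. Every $u\in\mathcal U$ satisfies $\|u\|\le1$ and $\|u\|_\infty\le\sqrt{2r/m}$. Lemma 5 in Appendix E gives
$$m^{-1/2}\mathcal H_i^*M\in\|M\|_F\,\mathcal V\qquad\text{whenever }\operatorname{rank}M\le2r.\tag{6}$$

**Lemma 1 (Uniform perturbation bounds).** *With probability at least $1-n^{-3}$, for all $0<i<L$, $u,v\in\mathcal U$ and $k\in\mathbb C^s$:*

(a) $|\langle v,(1-|g|^2)\cdot u\rangle_i|\le C\rho$.

(b) $|\langle v,\bar g\cdot x\cdot Bk\rangle_i|\le X_i(|h^Hk|+C\rho\|k\|)$.

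(c) $\|x\cdot Bk\|_i^2\ge(\|x\|_i^2-C\rho X_i^2)\|k\|^2$.

*If moreover $\|k\|\le4\varepsilon_0$ and $\|Bk\|_\infty\le3\nu$, then:*

(d) $|\langle v,x\cdot|Bk|^2\rangle_i|\le C\rho X_i\|k\|$.

(e) $\|\lambda u\cdot Bk\|_i\le C\rho(\lambda+X_i\|k\|)$ *for every $\lambda\ge0$ with $\lambda\|u\|_\infty\le3A$.*

*Proof.* See Appendix D. ∎

We work on this event. Choose $|\alpha|=1$ with $\langle h^{\rm in},\alpha h\rangle>0$, and replace $(h,g,x)$ by $(\alpha h,\alpha g,\bar\alpha x)$. This multiplies $\mathcal U$ by $\bar\alpha$ and preserves (a)–(e). Now $h\in\mathcal C$. Write
$$k^t=h^t-h,\qquad\Delta^t=x^t-x,\qquad E_i^t=\frac{\|M_i^t-\mathcal H_ix\|_F}{\sqrt m},\qquad \mathcal E_t^2=\sum_{i=0}^Lw_i^2(E_i^t)^2.$$

**Lemma 2 (Structure of the error).** *For $0<i<L$, we have $\Delta^t=\lambda_iu_i$ on $I_i$, where $u_i\in\mathcal U$, $\lambda_i\|u_i\|_\infty\le3A$ and $\sum_iw_i^2\lambda_i^2\le C\mathcal E_t^2$. In particular, $\|\Delta^t\|_w\le C\mathcal E_t$.*

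*Proof.* The operator $\mathcal H_l^*\mathcal H_l$ multiplies entry $j$ by $(m-|j-lm-m+1|)_+$. On $I_i$ these multipliers sum to $m$, and only $|l-i|\le1$ contributes. Therefore, on $I_i$,
$$x^t=\Pi\Big(x+\frac1m\sum_{|l-i|\le1}\mathcal H_l^*(M_l^t-\mathcal H_lx)\Big).$$
By (6), the term added to $x$ lies in $(E^t_{i-1}+E^t_i+E^t_{i+1})\mathcal V$. Let $\lambda_i$ be this coefficient rounded up to a power of two, or zero if it vanishes. The weighted bound follows because adjacent weights differ by a factor of at most two. ∎

**Lemma 3 (PSF update).** *We have $N\|k^t\|\le C\nu\mathcal E_t+C\|e\|$. Moreover,*
$$\|k^t\|\le4\varepsilon_0,\qquad\|g^t\|_\infty\le2\nu,\qquad|h^Hk^t|\le3\varepsilon_0\|k^t\|.\tag{7}$$

*Proof.* Let $k=\tilde h^t-h$. Both $\tilde h^t$ and $h$ lie in $\mathcal C$, so $\|k\|\le2\varepsilon_0$ and $\|Bk\|_\infty\le2\nu$. Optimality and the triangle inequality give
$$\|x^t\cdot Bk\|_w\le2\|y-x^t\cdot g\|_w\le C\nu\mathcal E_t+C\|e\|.$$
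On the other hand, summing (c) and (e) over the blocks and using (5) gives
$$\|x^t\cdot Bk\|_w\ge\|x\cdot Bk\|_w-\|\Delta^t\cdot Bk\|_w\ge\tfrac12N\|k\|-C\rho(\mathcal E_t+N\|k\|).$$
Normalization gives $\|k^t\|\le2\|k\|$, which proves the main bound and the first part of (7). The second part follows from $\|\tilde h^t\|\ge1/2$.

Finally, $\mathrm{Re}\,h^Hk^t=-\|k^t\|^2/2$. Since $\langle h^{\rm in},k^t\rangle$ is real, $|\mathrm{Im}\,h^Hk^t|\le\varepsilon_0\|k^t\|$. These give the third part. ∎

**Lemma 4 (Source update).** *We have*
$$\mathcal E_{t+1}\le C\nu\rho(\mathcal E_t+N\|k^t\|)+C\nu\|e\|+C\chi n^{-22}\sqrt{\mu n}.$$

*Proof.* If $M=\mathcal T_r\mathcal H_i(x+f)$, the best approximation property gives
$$\|M-\mathcal H_ix\|_F^2\le2\,\mathrm{Re}\langle M-\mathcal H_ix,\mathcal H_if\rangle.$$
By (6), it follows that
$$m^{-1/2}\|M-\mathcal H_ix\|_F\le2\sup_{v\in\mathcal V}|\langle v,f\rangle_i|\le2\|f\|_i.\tag{8}$$

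Write $k=k^t$ and $\Delta=\Delta^t$. For an interior block, Step 3 uses
$$f=(1-|g|^2)\cdot\Delta-\bar g\cdot x\cdot Bk-x\cdot|Bk|^2-(|g^t|^2-|g|^2)\cdot\Delta+\overline{g^t}\cdot e.$$
By (7), $\|Bk\|_\infty\le3\nu$ and $\big||g^t|^2-|g|^2\big|\le3\nu|Bk|$. Apply (a), (b), (d) and (e) to the first four terms, respectively. This yields
$$E_i^{t+1}\le C\nu\rho(\lambda_i+X_i\|k\|)+C\nu\|e\|_i.$$
Lemma 2 and (5) bound the weighted sum of squares over these blocks.

For $i\in\{0,L\}$, we have $w_i\le n^{-22}$ and $f=\Pi(y\cdot\mathrm{inv}(g^t))-x$. Always $|f_j|\le3A$, which accounts for the case $\chi=1$.

If $\chi=0$, then $x=g\cdot x\cdot\mathrm{inv}(g)$. The function $\mathrm{inv}$ is $n^{20}$-Lipschitz and bounded by $n^{10}$, so
$$|f_j|\le n^{20}\nu A\sqrt{\mu_0s}\,\|k\|+n^{10}|e_j|.$$
Since $\nu^2\mu\mu_0s\le n$ and $2m\le N^2$, (8) gives $w_iE_i^{t+1}\le CN\|k\|/n+2\|e\|$. ∎

### B. Proof of Theorem 1

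Insert Lemma 3 into Lemma 4. Since $\nu^2\rho$ is small,
$$\mathcal E_{t+1}\le\tfrac12\mathcal E_t+C\nu\|e\|+C\chi n^{-22}\sqrt{\mu n}.$$
Initially $E_i^0\le\|x\|_i$, so $\mathcal E_0\le\sqrt2\|x\|$. By (5) and Lemmas 2 and 3, the left side of (3) is at most $C\nu\mathcal E_t+C\|e\|$. Iterating the recursion, and using $\nu\sqrt\mu\le\sqrt n\le\|x\|$, proves (3). ∎

## Appendix B. Proofs of Theorems 2 and 3

By Theorem 1, it suffices to show that each initialization is within $\varepsilon_0$ of $h$, up to phase. We use two standard inequalities for independent centered summands. Each holds with probability at least $1-n^{-10}$.

- **Bernstein [19].** Let the matrices $Z_j$ have dimensions at most $n$ and satisfy $\|Z_j\|\le R$. If both $\|\sum\mathbb EZ_jZ_j^H\|$ and $\|\sum\mathbb EZ_j^HZ_j\|$ are at most $v$, then $\|\sum Z_j\|\le C(\sqrt{v\log n}+R\log n)$.
- **Hoeffding [20].** For vectors with $\|Z_j\|\le R_j$, we have $\|\sum Z_j\|\le C(\log n\sum R_j^2)^{1/2}$.

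They are applied $O(n^2)$ times, so a union bound gives the stated probabilities.

### A. Proof of Theorem 2

Scale so that $\|x_J\|^2=n$. Without noise, $\mathbb EY=n\Sigma$. The summands are positive semidefinite with norm at most $R=\mu\nu^2\mu_0s$, so their total variance is at most $R\|\mathbb EY\|\le5Rn$. Bernstein's inequality and (2) give
$$\|Y/n-\Sigma\|\le C\sqrt{R\log n/n}\le\varepsilon_0/40.$$

Noise changes $|y_j|^2$ by at most $\nu\|e\|_\infty(|x_j|^2+2)$. Bernstein's inequality also gives $\|\sum_{j\in J}(|x_j|^2+2)b_jb_j^H\|\le Cn$. Thus noise changes $Y/n$ by at most $C\nu\|e\|_\infty\le\varepsilon_0/40$.

Altogether, $\|Y/n-aI-\beta hh^H\|\le\varepsilon_0/10$. The Davis–Kahan theorem yields $\mathrm{dist}(h^{\rm in},h)\le\varepsilon_0$.

For Gaussian $B$, use the truncation after Assumption 1. Moreover, $\min_j|g_j|\ge n^{-10}$ with probability at least $1-n^{-19}$, so $\chi=0$. ∎

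### B. Proof of Theorem 3

Condition (4) implies (2). Scale so that $A=1$. Write $\mathbb E[bb^H]h=\gamma h^\circ$ with $\gamma>0$ and $\|h^\circ\|=1$. Then $|\gamma-1|\le1/n$ and $\|h^\circ-h\|\le2/n$.

Put $\xi=\gamma\phi\cdot x$ and $c_\omega=\hat\xi_\omega$. If $\mathcal H$ is the $m'\times m'$ Hankel lift, then $\phi\cdot x=\mathcal H^*\mathcal Hx/m'$. Also $\phi\ge1/2$ on $J$. Lemma 5 and Assumption 2 therefore give
$$\sum_\omega|c_\omega|\le2\sqrt r,\qquad\sum_\omega|c_\omega|^2\ge\frac1{5\mu}.\tag{9}$$

Let $c^{(i)}_\omega$ be the Fourier coefficients of $4\cdot\mathbb 1_{G_i}\cdot\xi$. Hoeffding's inequality gives $|c^{(i)}_\omega-c_\omega|\le\eta:=C\sqrt{\log n/n}$ for all $i,\omega$. We condition on groups with this property.

Let $U_i$ have columns $u^{(i)}_j=4\cdot\mathbb 1_{G_i}(j)\phi_jy_jb_j$. The four matrices are now independent. Their columns satisfy
$$\|u\|\le4\nu\sqrt{\mu_0s},\qquad\mathbb Euu^H\preceq C\nu^2I,\qquad|\langle h^\circ,u\rangle|\le C\nu^2.$$
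Moreover, $z^{(i)}_\omega=c^{(i)}_\omega h^\circ+\zeta^{(i)}_\omega$ with $\mathbb E\zeta^{(i)}_\omega=0$. Define
$$p_\omega=\mathrm{Re}\langle z^{(1)}_\omega,z^{(2)}_\omega\rangle,\qquad p^\circ_\omega=\mathrm{Re}\big(\overline{c^{(1)}_\omega}c^{(2)}_\omega\big),\qquad q_\omega=\mathrm{Re}\big(c^{(3)}_\omega\overline{c^{(4)}_\omega}\big).$$

**Step 1: fluctuations of the scores.** We claim that for each fixed $t\in\mathbb R^n$, with high probability,
$$\Big|\sum_\omega t_\omega(p_\omega-p^\circ_\omega)\Big|\le C\Lambda^2\Big(\frac{\|t\cdot c\|}{\sqrt n}+\frac{\sqrt s}{n}\|t\|\Big).\tag{10}$$
By Parseval and Hoeffding, each of the two terms linear in $\zeta$ is at most $C\nu^2\sqrt{\log n/n}\,(\|t\cdot c\|+\eta\|t\|)$.

The bilinear term is the real part of
$$\frac1n\sum_j\langle V_j,u^{(2)}_j-\mathbb Eu^{(2)}_j\rangle,\qquad V_j=\sum_\omega t_\omega\zeta^{(1)}_\omega e^{2\pi\imath j\omega/n}.$$
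Parseval and Hoeffding give $\max_j\|V_j\|\le V:=C\nu\sqrt{\mu_0s\log n/n}\,\|t\|$. Conditionally on $U_1$, the bilinear term has variance at most $C\nu^2V^2/n$. Its summands are at most $C\nu V/\sqrt n$, because $\mu_0s\le n$. Bernstein's inequality proves (10).

**Step 2: the signal.** Let $\sigma=\sum_\omega a_\omega c^{(3)}_\omega\overline{c^{(4)}_\omega}$, so that $\mathrm{Re}\,\sigma=\sum_\omega a_\omega q_\omega$. Apply (10) to the coordinate vectors. Since $n$, and hence $\Lambda$, is large,
$$\big|p_\omega-|c_\omega|^2\big|\le\tfrac12|c_\omega|^2+C\Lambda^4\sqrt s/n\le\tfrac12|c_\omega|^2+\theta/8.$$
Set $\Omega=\{\omega:|c_\omega|^2\le\theta/2\}$. Then $a_\omega=p_\omega/\theta$ on $\Omega$, and $a_\omega\ge1/8$ outside $\Omega$.

If $|c_\omega|\ge5\eta$, both $p^\circ_\omega$ and $q_\omega$ lie in $[\frac12|c_\omega|^2,\frac32|c_\omega|^2]$. This includes every $\omega\notin\Omega$. Otherwise, both are at most $36\eta^2$ in modulus. With $Q=\sum_\Omega|c_\omega|^4$, we obtain
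$$\theta\,\mathrm{Re}\,\sigma\ge\frac\theta{16}\sum_{\omega\notin\Omega}|c_\omega|^2+\frac Q4-Cn\eta^4-\Big|\sum_\Omega q_\omega(p_\omega-p^\circ_\omega)\Big|.$$

The vector $t=q\cdot\mathbb 1_\Omega$ is fixed under our conditioning, and $\|t\|^2\le3Q+Cn\eta^4$. By (10) and $\theta\ge\sqrt s/n$, the last term is at most
$$C\Lambda^2\theta\|t\|\le Q/8+C(n\eta^4+\Lambda^4\theta^2).$$
Condition (4) gives $\Lambda^4\theta^2\le1/n$. Consequently,
$$\theta\,\mathrm{Re}\,\sigma\ge\frac1{16}\sum_\omega|c_\omega|^2\min(|c_\omega|^2,\theta)-\frac{C\log^2n}{n}.$$

By (9), the coefficients larger than $1/(20\mu\sqrt r)$ in modulus carry energy at least $1/(10\mu)$. The sum is therefore at least $c\mu^{-1}\min\{(\mu^2r)^{-1},\theta\}\ge c\Lambda^4/n$, which dominates the error term. Hence
$$|\sigma|\ge c\min\Big\{\frac1\Lambda,\frac{n}{\Lambda^8r\sqrt s}\Big\}.\tag{11}$$

**Step 3: the noise.** We have $S=U_3TU_4^H/n$, where $T$ is the Hermitian circulant matrix with eigenvalues $a_\omega$. Thus $\|T\|\le1$, and $T$ is independent of $(U_3,U_4)$.

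For fixed $W\in\mathbb C^{n\times s}$, expand $(U_i-\mathbb EU_i)W$ over the columns of $U_i$. The summands have norm at most $C\nu\sqrt{\mu_0s}\|W\|$. Both variances are at most $C\nu^2\mu_0s\|W\|^2$, using $\|W\|_F^2\le s\|W\|^2$. Therefore
$$\|(U_i-\mathbb EU_i)W\|\le C\nu\sqrt{\mu_0s}\,\|W\|\log n.$$

Bernstein's inequality also gives $\|B\|\le C\sqrt n$, so $\|U_4\|\le C\nu\sqrt n$. Directly, $\|\mathbb EU_3\|\le C\sqrt n$. Apply the last display to $U_3$ with $W=TU_4^H$, and to $U_4$ with $W=T(\mathbb EU_3)^H$. We obtain
$$\|S-\sigma h^\circ(h^\circ)^H\|\le C\Lambda^2\sqrt{s/n}.$$
Wedin's theorem, (11) and (4) now give
$$\mathrm{dist}(h^{\rm in},h)\le\frac2n+C\max\Big\{\Lambda^3\sqrt{\frac sn},\ \Lambda^{10}\frac{sr}{n^{3/2}}\Big\}\le\varepsilon_0.\qquad∎$$

## Appendix C. Proof of Theorem 4

### A. Reduction to counting

Define the complex Hermite polynomials by
$$\sum_{\alpha,\beta}\frac{t^\alpha (t')^\beta}{\alpha!\beta!}H_{\alpha\beta}(y)=\exp\sum_j(t_jy_j+t'_j\bar y_j-t_jt'_j).$$
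They are orthogonal under $\mathbb Q$, with squared norms $\alpha!\beta!\ge1$. By Cauchy–Schwarz, it suffices to bound
$$Z=\sum_{1\le|\alpha|+|\beta|\le D}\mathbb E_B\big|\mathbb E_{\mathbb P}[H_{\alpha\beta}(y)\mid B]\big|^2.$$
Since $|g_j|=1$, we have $H_{\alpha\beta}(y)=g^\alpha\bar g^\beta H_{\alpha\beta}(x)$.

Represent a term of degree $\ell$ by positions $p=1,\dots,\ell$. Each position carries an index $j_p\in[n]$ and a sign $\epsilon_p$, negative for conjugation. Let $m_p$ be the number of positions carrying the index $j_p$. Call $p$ *single* if $m_p=1$.

**The PSF factor.** The quantity $\mathbb E[g^\alpha\bar g^\beta\mid B]$ is zero or one. It vanishes unless the index of every single position receives the same DFT row as some other index of the term.

Suppose there are $v_1$ single positions. Any admissible partition of the distinct indices according to their rows then requires at least $v_1/2$ independent coincidences. There are at most $\ell^\ell$ partitions, so this event has probability at most $\ell^\ell s^{-v_1/2}$.

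**The source factor.** The vector $x$ is $r^{-1/2}$ times a sum of $r$ independent copies of $\zeta=(e^{\imath\varphi-2\pi\imath j\tau})_j$. For a set $S$ of positions, let $\kappa_S$ be the joint cumulant of the corresponding entries of $\zeta$ or $\bar\zeta$. The moment–cumulant formula gives $|\kappa_S|\le|S|^{|S|}$. Invariance under shifts of $\varphi$ and $\tau$ shows that $\kappa_S=0$ unless
$$\sum_{p\in S}\epsilon_p=0\qquad\text{and}\qquad F_S:=\sum_{p\in S}\epsilon_pj_p=0.\tag{12}$$

In the generating function, the second cumulants cancel $\sum_jt_jt'_j$. Thus
$$\mathbb EH_{\alpha\beta}(x)=\sum_\pi\prod_{S\in\pi}r^{1-|S|/2}\kappa_S,$$
where $\pi$ ranges over partitions of the positions into parts of even size at least four. Cauchy–Schwarz gives
$$|\mathbb EH_{\alpha\beta}(x)|^2\le\ell^{3\ell}\sum_\pi\prod_{S\in\pi}r^{2-|S|}\,\mathbb 1\{\kappa_S\ne0\}.$$

### B. Counting the indices

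Fix the signs, the partition $\pi$, and the pattern of equalities among the $j_p$. There are at most $2^\ell\ell^{2\ell}$ choices. Regard each $F_S$ as a linear form in the distinct indices, of which there are $\sum_p1/m_p$.

For each nonzero form $F_S$, choose a position $p(S)\in S$ whose index has a nonzero coefficient. Choose a single position whenever $S$ contains one.

We bound the rank of these forms by the random-order argument of Caro and Wei. Order the parts uniformly at random. Keep $S$ if it precedes every other part containing the index $j_{p(S)}$, which happens with probability at least $1/m_{p(S)}$. The kept forms are triangular, hence independent. So the rank is at least $\sum_S1/m_{p(S)}$, and the number of solutions of (12) is at most
$$\prod_pn^{1/m_p}\prod_{S:\,F_S\not\equiv0}n^{-1/m_{p(S)}}.$$

Distribute this count, the factor $s^{-v_1/2}$ and the powers of $r$ among the parts. Call the resulting weights $W_S$. A single position contributes $n/\sqrt s$, and any other contributes at most $\sqrt n\le n/\sqrt s$. There are four cases.

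1. If $S$ contains a single position, then
$$W_S\le\frac{r^2}{n}\Big(\frac{n}{r\sqrt s}\Big)^{|S|}=\lambda^2\Big(\frac{\lambda^2s}{n}\Big)^{|S|/2-2}\le\lambda^{|S|-2}.$$

2. If it contains none and $|S|\ge6$, then $s\le r$ gives
$$W_S\le\frac{n^3}{r^4}\Big(\frac n{r^2}\Big)^{|S|/2-3}\le\lambda^{|S|/2-1}.$$

3. If it contains none, $|S|=4$ and $F_S\not\equiv0$, then the factor of $p(S)$ cancels. Thus $W_S\le n^{3/2}/r^2\le\lambda$.

4. If $|S|=4$ and $F_S\equiv0$, then $\kappa_S$ is the cumulant of $(\zeta_j,\bar\zeta_j,\zeta_{j'},\bar\zeta_{j'})$, which equals $-\mathbb 1\{j=j'\}$. A nonzero contribution therefore has $m_p\ge4$ throughout $S$, and $W_S\le n/r^2\le\lambda$.

In every case $W_S\le\lambda^{|S|/4}$. Collecting the combinatorial factors, and using $2D^6\lambda^{1/4}\le1/2$, we conclude that
$$Z\le\sum_{\ell=4}^D\big(2\ell^6\lambda^{1/4}\big)^\ell\le32D^{24}\lambda.\qquad∎$$

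## Appendix D. Proof of the uniform perturbation bounds

We prove Lemma 1 by five applications of Lemma 7 on each interior block. The entropy bounds come from Lemma 6, together with $A/X_i\le\sqrt{\mu/m}$. Assume $k\ne0$ and write $a=Bk/\|k\|$. For a fixed direction of $k$, we have $\mathbb E|a_j|^2\le2$. Every supremum below runs over all directions of $k$, so the index sets do not depend on $B$.

**(a)** Take $p=g\cdot v$ and $q=g\cdot u$. Then $\sigma\le C$ and $\Gamma\le C\nu\delta$. The mean of $\langle p,q\rangle_i$ differs from $\langle v,u\rangle_i$ by at most $1/n$.

**(b)** Take $p=g\cdot v$ and $q=x\cdot a/X_i$, with the same bounds on $\sigma$ and $\Gamma$. The mean has modulus at most $|h^Hk|/\|k\|+1/n$.

**(c)** Take $p=q=x\cdot a/X_i$. Then $\sigma\le C$ and $\Gamma\le C\delta$. The mean is at least $(1-1/n)\|x\|_i^2/X_i^2$.

**(d)** Let $\psi(z)=|z|\min(4\varepsilon_0|z|,3\nu)$, which is $6\nu$-Lipschitz. Take $p=|v|$ and $q=|x|\cdot\psi(a)/(\nu X_i)$. Then $\sigma\le C$ and $\Gamma\le C\delta$, and the mean is at most $8\varepsilon_0/\nu$. Hence
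$$\sum_{j\in I_i}|v_j||x_j|\psi(a_j)\le C\rho X_i.$$
The extra conditions on $k$ give $|Bk|^2\le\|k\|\psi(a)$, which proves (d).

**(e)** Let
$$\psi(z,z')=\min\{4\varepsilon_0|z||z'|,\ 3\nu|z'|,\ 3A|z|/\sqrt m\}.$$
This function is $3A/\sqrt m$-Lipschitz in $z$ and $3\nu$-Lipschitz in $z'$. Take $p=q=\psi(a,u)$. Then $\sigma\le C\varepsilon_0$ and $\Gamma\le C\nu\delta$, so $\|\psi(a,u)\|_i\le C\rho$.

The conditions $\|k\|\le4\varepsilon_0$, $\|Bk\|_\infty\le3\nu$ and $\lambda\|u\|_\infty\le3A$ correspond to the three terms of the minimum. Together they give, entrywise,
$$|\lambda u\cdot Bk|\le(\lambda+\sqrt m\|k\|)\,\psi(a,u).$$
This proves (e).

The total failure probability is at most $20Ln^{-5}\le n^{-3}$. ∎

## Appendix E. Technical Lemmas

**Lemma 5.** *Let $\mathcal H$ be a $d\times d$ Hankel lift of $2d-1$ consecutive indices in $[n]$. Then $\|\mathcal H^*M\|\le\sqrt d\,\|M\|_F$ and $\|\mathcal H^*M\|_W\le\|M\|_*$, where $\|\cdot\|_*$ is the nuclear norm.*

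*Proof.* Each antidiagonal has at most $d$ entries, which gives the first bound. If $M=pq^T$, then $\mathcal H^*M$ is a translate of the convolution $p*q$. Its Fourier coefficients have moduli $n|\hat p_\omega||\hat q_\omega|$, whose sum is at most $\|p\|\|q\|$ by Parseval. Summing over an SVD proves the second bound. ∎

For $\mathcal F\subset\mathbb C^n$, let $\mathcal N(\mathcal F,\eta)$ be its covering number by $\ell_\infty$ balls of radius $\eta$. Define
$$\Gamma(\mathcal F)=\int_0^\infty\sqrt{\log\mathcal N(\mathcal F,\eta)}\,d\eta+\sqrt{\log n}\,\sup_{f\in\mathcal F}\|f\|_\infty.$$

**Lemma 6.** *Fix $B$ with $\|b_j\|^2\le\mu_0s$. Suppose that $\psi_j(0,0)=0$ and that $\psi_j$ is $K_1$-Lipschitz in its first argument and $K_2$-Lipschitz in its second. Then the set $\mathcal F=\{(\psi_j(b_j^Hk,u_j))_j:\|k\|\le1,\ u\in\mathcal U\}$ satisfies*
$$\Gamma(\mathcal F)\le C\big(K_1\sqrt{\mu_0s}+K_2\sqrt{r/m}\big)\log^2n.$$

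*Proof.* Taking products of covers reduces the claim to bounds for $\{Bk:\|k\|\le1\}$ and $\mathcal U$.

Consider first $\{Bk:\|k\|\le1\}$ with $R=\sqrt{\mu_0s}$, and $\mathcal V$ with $R=\sqrt{2r/m}$. Each lies in the $\ell_\infty$ ball of radius $R$. For $0<\eta<1$, each satisfies
$$\log\mathcal N(\cdot,\eta R)\le C\min\{\eta^{-2}\log^2n,\ n\log(3/\eta)\}.$$
The second bound is volumetric. For $\{Bk\}$, the first follows from the dual Sudakov inequality [21], since $\mathbb E\|Bz\|_\infty\le CR\sqrt{\log n}$ for a standard Gaussian vector $z$.

For $\mathcal V$, the first bound is Maurey's argument, as in [13]. Each element is a convex combination of zero and the $4n$ Fourier characters multiplied by $\pm\sqrt2R$ or $\pm\imath\sqrt2R$. By Hoeffding's inequality, some average of $C\eta^{-2}\log n$ of these atoms approximates it within $\eta R$.

For $\mathcal U$, the values $\lambda\le A$ give $\mathcal V$ itself. The values $\lambda\ge3A/(\eta R)$ give vectors within $\eta R$ of zero. Each of the remaining $O(\log(n/\eta))$ values gives a 1-Lipschitz image of $\mathcal V$. Thus $\mathcal N(\mathcal U,\eta R)\le C\log(n/\eta)\,\mathcal N(\mathcal V,\eta R)$.

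Splitting each entropy integral at $\eta=1/n$ now gives $CR\log^2n$. ∎

**Lemma 7.** *Let $p_j(\vartheta)$ and $q_j(\vartheta)$ be bounded functions of the independent vectors $b_j$, with the $j$th depending only on $b_j$. Let $\vartheta$ range over a deterministic separable index set. Suppose that $\mathbb E\|p(\vartheta)\|^2$ and $\mathbb E\|q(\vartheta)\|^2$ are at most $\sigma^2$. Suppose also that $\Gamma(\{p(\vartheta)\})$ and $\Gamma(\{q(\vartheta)\})$ are at most $\Gamma$ almost surely. Then, with probability at least $1-4n^{-5}$,*
$$\sup_\vartheta|\langle p,q\rangle-\mathbb E\langle p,q\rangle|\le C(\sigma\Gamma+\Gamma^2).$$

*Proof.* We follow the method of [13]. By polarization, it suffices to treat $p=q$ four times. Let $Z$ be the supremum and let $d=\sup_\vartheta\|p(\vartheta)\|$, so that $d^2\le\sigma^2+Z$.

For $\ell=\lceil\log n\rceil$, symmetrization with independent signs $\epsilon_j$ gives
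$$\|Z\|_{L^\ell}\le2\Big\|\sup_\vartheta\Big|\sum_j\epsilon_j|p_j(\vartheta)|^2\Big|\Big\|_{L^\ell}.$$
Conditionally on $B$, this process has sub-Gaussian increments for the metric $2d\|p(\vartheta)-p(\vartheta')\|_\infty$. The tail form of Dudley's inequality [22, Theorem 8.1.6] bounds its conditional $L^\ell$ norm by $Cd\,\Gamma$. Therefore
$$\|Z\|_{L^\ell}\le C\Gamma(\sigma^2+\|Z\|_{L^\ell})^{1/2}.$$
Solving this inequality and applying Markov's inequality at level $e^5\|Z\|_{L^\ell}$ completes the proof. ∎
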